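\documentclass[12pt]{article}
\title{Crepant Resolutions for Invariant Cones and Nilpotent Orbits in Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rque}{Remark}
\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\zit{{\mathbb Z}}
\def\pit{{\mathbb P}}
\def\ait{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\0{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\n{{\mathfrak n}}
\def\m{{\mathfrak m}}
\def\fl{{\mathfrak l}}
\def\fu{{\mathfrak u}}
\def\ii{{\mathfrak i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\begin{document}
\maketitle
\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. We describe the crepant resolutions of every irreducible $G$-stable cone in $\g$ or $\g^*$: they are obtained by parabolic induction from crepant resolutions of cones with trivial group action. We also prove that crepant resolutions of closures of nilpotent orbits and of unipotent classes are Springer maps, apart from three families in characteristic 2, where this fails. For symplectic resolutions there is no exception. These results extend Fu's theorem on complex nilpotent orbits.
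\end{abstract}
\tableofcontents

\section*{Introduction}

B. Fu proved in \cite{Fu1} that a symplectic resolution of a nilpotent orbit closure in a complex semi-simple Lie algebra is a Springer map $T^*(G/P)\to\overline{\0}$. The $\qit$-factorial terminalizations of the normalization of $\overline{\0}$ were later described through parabolic induction by Y. Namikawa \cite{Na1} and B. Fu \cite{Fu2}. I. Losev \cite{Los} gave a uniform treatment, and coverings of orbits were studied in \cite{Na2} and \cite{Mat}. M. Brion and B. Fu \cite{BF} extended the theorem to a class of symplectic cones. Recently, G. Bellamy and T. Gannon \cite{BG} constructed as torus quotients all projective crepant partial resolutions of the nilpotent cone and of a base change of its universal Poisson deformation.

These works deal with complex symplectic singularities and their deformations. Here we show that neither the ground field, nor the symplectic form, nor the dense orbit is needed.

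Let $k$ be an algebraically closed field of characteristic $p\geq0$, and $G$ a connected reductive group over $k$. We let $V$ be one of the $G$-varieties $\g$, $\g^*$, $G$, the last with the conjugation action. We write $o\in V$ for $0$, $0$, $1$ respectively. To a parabolic subgroup with Levi decomposition $P=LU$ we attach three subvarieties of $V$:
$$
\begin{array}{c|ccc}
V & V_P & V_L & \n\\ \hline
\g & \p & \fl & \fu\\
\g^* & \fu^\perp & \fl^* & \p^\perp\\
G & P & L & U
\end{array}
$$
In each case $V_P\simeq V_L\times\n$. A {\em crepant resolution} of a variety is a proper birational morphism from a smooth variety which is crepant over the normalization. Projectivity is never assumed.

\begin{Thm}[Main theorem]\label{main}
Let $V=\g$ or $\g^*$, let $C\subset V$ be a closed irreducible $G$-stable cone, and let $\pi:Y\to C$ be a crepant resolution. Then there exist a parabolic subgroup $P$, a $P$-submodule $\ii$ with $\n\subset\ii\subset V_P$, a closed irreducible cone $D\subset V_P/\ii$ consisting of $P$-fixed vectors, and a crepant resolution $\widetilde D\to D$, such that $\pi$ is isomorphic to
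$$G\times^P(\widetilde D\times_{V_P/\ii}V_P)\to C,\qquad (g,d,x)\mapsto g\cdot x.$$
Conversely, any birational map of this form is a crepant resolution.
\end{Thm}

Already over $\cit$ this applies far outside the nilpotent cone. For instance, every crepant resolution of the closure of a sheet or of a Jordan class is the collapsing of a homogeneous vector bundle (Corollary \ref{sheet}).

We call an orbit $\0\subset V$ {\em nilpotent} if $o\in\overline{\0}$. For $V=G$ these are the unipotent classes. We say that $(G,V)$ is {\em special} if $p=2$ and, for some $n\geq1$, either $V=\g$ or $G$ and $G$ has a direct factor $SO_{2n+1}$, or $V=\g^*$ and $G$ has a direct factor $Sp_{2n}$.

\begin{Thm}\label{orbits}
Let $\0\subset V$ be a nilpotent orbit.

(1) If $(G,V)$ is not special, every crepant resolution of $\overline{\0}$ is isomorphic to a Springer map $G\times^P\n\to\overline{\0}$.

(2) For every special $(G,V)$ there is an orbit for which this fails.

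(3) Let $V=\g^*$, with no condition on $G$ or $p$. Let $\pi:Y\to\overline{\0}$ be proper and birational, where $Y$ is smooth and has a symplectic form for which $Y\to\g^*$ is Poisson. Then $Y\simeq T^*(G/P)$ as a symplectic variety, and $\pi$ is the moment map.
\end{Thm}

For $k=\cit$, part (3) is the theorem of \cite{Fu1}. Part (1) includes the bad characteristics. There the Kostant--Kirillov bracket can be degenerate on $\0$, and unipotent classes cannot be identified with orbits in $\g$.

Both theorems follow from a result which allows singularities and coverings. Let $X$ be a normal $G$-variety with a finite, generically unramified $G$-morphism $X\to V$. Assume one of the following:

(a) $X$ has a dense orbit, which maps to a nilpotent orbit;

(b) $V=\g$ or $\g^*$, and a positive power of the scaling action on $V$ lifts to an action of $\Gm$ on $X$ commuting with $G$.

\begin{Thm}\label{induced}
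Let $Y\to X$ be a proper birational crepant morphism, with $Y$ normal and klt. Then $G$ acts on $Y$, and there is a $G$-isomorphism over $V$
$$Y\simeq G\times^P(S\times\n).$$
Here $P=LU$ is parabolic, $S$ is a normal $L$-variety, proper over $V_L$, and $L$ acts trivially on the fibre of $S$ over $o$. In case (a), $S\to V_L$ is finite.
\end{Thm}

The klt hypothesis, which holds if $Y$ is smooth or terminal, cannot be omitted from this theorem (Remark \ref{sharp}).

The proof rests on a comparison of two discrepancies. Take a point of $Y$ with parabolic stabilizer $P$, and a cocharacter $\lambda$ defining $P$. Near this point we choose a valuation which still has a centre on $Y$ after translation by $\lambda(t)^{-1}$. Its discrepancy is at most the sum of the weights of $\lambda$ on $\n$. A generic translation by the opposite unipotent radical lowers the discrepancy by at least the sum of the weights on $(\g/\p)^*$. The two sums agree, so the klt condition forces equality, and equality gives the induced structure. The use of generic translates of valuations goes back to D. Luna and T. Vust \cite{LV}.

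The paper is organized as follows.

$\bullet$ Section 1 collects definitions and standard facts.

$\bullet$ Section 2 proves the two estimates and describes $Y$ near a complete orbit.

$\bullet$ Section 3 lifts group actions, proves the three theorems and gives applications.

\section{Preliminaries}

Varieties are irreducible. Stabilizers, fibres and fixed loci are reduced unless we say otherwise.

A valuation $v$ of a function field $K/k$ is {\em divisorial} if $v=\ord_E$ for a prime divisor $E$ on a normal model of $K$. We denote its residue field by $\kappa(v)$, and residues by a bar. For a non-zero rational $m$-canonical form $\Omega$ we put
$$a(v)=a(v,\Omega)=\tfrac1m\ord_E(\Omega).$$
On a field $K(t_1,\dots,t_j)$ of rational functions we use the form $\Omega\wedge(dt_1\wedge\dots\wedge dt_j)^{m}$. If $Y$ is a normal model with $\dv_Y\Omega=0$, then $a(v)$ is the discrepancy of $v$ over $Y$, whenever $v$ has a centre on $Y$.

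\begin{Def}
Let $X$ be normal with $K_X$ $\qit$-Cartier. It is {\em klt} if all discrepancies over $X$ are $>-1$. A proper birational morphism from a normal variety $Y$ to $X$ is {\em crepant} if $K_Y$ is the pull-back of $K_X$.
\end{Def}

For a crepant morphism, $X$ is klt if and only if $Y$ is. If $K_Y$ is torsion, every proper birational morphism from $Y$ to a normal variety is crepant.

The following facts hold in any characteristic (see \cite{KM}, Section 2.3).

(F1) The restriction of a divisorial valuation to a subfield containing $k$ is trivial or a multiple of a divisorial valuation. This follows from Abhyankar's inequality.

(F2) If one repeatedly blows up the centre of a divisorial valuation, it eventually becomes the order along a divisor (Zariski).

(F3) Let $t_1,\dots,t_j$ be part of a regular system of parameters at the centre of $v$ on a smooth variety. Then the discrepancy of $v$ is at least $\sum v(t_i)-1$. For $j=1$, equality implies $v=\ord_{t_1}$.

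\medskip

Let $X$ be as in the introduction. Put $\Gamma=G$ in case (a) and $\Gamma=G\times\Gm$ in case (b).

\begin{Lem}\label{form}
There is exactly one point $x_0\in X$ over $o$, and every non-empty closed $\Gamma$-stable subset of $X$ contains it. If $K_X$ is $\qit$-Cartier, there is a $G$-invariant pluricanonical form $\Omega$ with $\dv_X\Omega=0$.
\end{Lem}
\begin{proof}
In both cases $X$ is affine and $k[X]^\Gamma=k$, so $X$ has a unique closed $\Gamma$-orbit. Every point over $o$ is fixed, whence the first assertion.

Let $mK_X$ be Cartier. Twist its linearization by a character, so that $\Gamma$ acts trivially on the fibre at $x_0$. By geometric reductivity, some power has an invariant section $\Omega$ not vanishing at $x_0$, hence vanishing nowhere. For the natural action $\Omega$ is an eigenvector. It is $G$-invariant, since $[G,G]$ has no non-trivial character and the connected centre of $G$ acts trivially on $X$.
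\end{proof}

Fix a maximal torus and a Borel subgroup $T\subset B$. For $P=LU\supset B$ with $T\subset L$, let $P^-=LU^-$ be the opposite parabolic, and $\n^-$ the corresponding subvariety of $V$. Choose a cocharacter $\lambda$ of the centre of $L$ whose weights
$$w_1\leq\dots\leq w_r,\qquad r=\dim G/P,$$
on $\fu$ are positive. Root coordinates $f_i$ on $\n$ and $u_i$ on $U^-$ satisfy
$$f_i(\lambda(t)\cdot x)=t^{w_i}f_i(x),\qquad u_i(\lambda(t)^{-1}u\lambda(t))=t^{w_i}u_i(u).$$
By homogeneity, $u_i(g^{-1}h)+u_i(g)-u_i(h)$ is a polynomial in the $u_j(g)$ and $u_j(h)$ with $j<i$. The sum, or product, $\n^-\times V_L\times\n\to V$ is an $L$-equivariant open immersion. In its image, $V_{P^-}$ is defined by $f_1=\dots=f_r=0$.

Let $S$ be an $L$-variety with an equivariant map to $V_L$, and let $U$ act trivially on $S$ and $V_L$. Then $P$ acts on $S\times\n=S\times_{V_L}V_P$, and $G\times^P(S\times\n)$ maps to $V$. The characters $\det T_o\n$ and $\det(\g/\p)$ are inverse to each other, which gives:

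\begin{Lem}\label{converse}
If $S$ is normal and has an $L$-invariant pluricanonical form with zero divisor, then $G\times^P(S\times\n)$ has torsion canonical class. \qed
\end{Lem}

\section{Discrepancies and local structure}
\subsection{Estimates for discrepancies}

In this subsection $Y$ is a normal variety with function field $K$, and $\Omega$ is an $m$-canonical form with $\dv_Y\Omega=0$. The first lemma is a variant of the Jacobian theorem of Lipman and Sathaye \cite{LS}.

\begin{Lem}\label{upper}
Let $Z\subset Y$ be a subvariety of codimension $d$, and let $f_1,\dots,f_r\in\0_{Y,Z}$ generate an ideal whose radical is the maximal ideal. Let $w_1,\dots,w_r$ be positive integers. After multiplying all $w_i$ by a suitable positive integer, there is a divisorial valuation $v$ of $K(t)$, with centre $Z$ on $Y$, such that
$$v(t)=1,\qquad v(f_i)\geq w_i\ \text{ for all }i,\qquad a(v)\leq\sum_{i\in I}w_i$$
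for some set $I$ of $d$ indices.
\end{Lem}
\begin{proof}
We use the effectivity of the different (\cite{Kol}, Section 4.1). It says the following. If an $m$-canonical form on a normal variety has divisor $-m(Y_1+\Delta)$, with $Y_1$ prime and $\Delta\geq0$ not containing $Y_1$, then its residue has divisor $\leq0$ on the normalization of $Y_1$.

Let $\Spec A$ be a normal variety with an $m$-canonical form $\Theta$ of divisor $\leq0$, and let $f,t\in A$ with $t\neq0$. Apply the above to $\Theta\wedge(dc/(tc-f))^m$ on $\Spec A[c]$ and to $Y_1=\Spec A[f/t]$. We obtain
\begin{equation}\label{diff}
\dv(\Theta/t^m)\leq0\quad\text{on the normalization of }\Spec A[f/t].
\end{equation}

If $d=0$, take $v=\ord_t$. Otherwise put $n=\prod w_i$, and let $E$ be a prime divisor over the closed point in the normalized blow-up of the ideal $(f_i^{n/w_i})_i\subset\0_{Y,Z}$. Let $b$ be the order of this ideal along $E$. Define
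$$v\Big(\sum h_jt^j\Big)=\min_j\,(n\ord_Eh_j+j),\qquad h_j\in K.$$
Then $c_i=f_i/t^{bw_i}$ satisfies $v(c_i)\geq0$. The field $k(E)$ has transcendence degree $d-1$ over $k(Z)$. It is algebraic over the extension of $k(Z)$ generated by the ratios of the non-zero $\bar c_i^{\,n/w_i}$. Moreover, a non-zero $\bar c_i$ is transcendental over $k(E)$. So there are $d$ residues $\bar c_i$, $i\in I$, which are algebraically independent over $k(Z)$.

Let $\Spec A\subset Y$ be an open set meeting $Z$ on which the $f_i$ are regular. The centre of $v$ on the normalization of $\Spec A[t,c_i:i\in I]$ has dimension at least $\dim Z+d=\dim Y$, so it is a divisor. Applying (\ref{diff}) $d$ times, starting from $A[t]$, gives $a(v)\leq\sum_{i\in I}bw_i$.
\end{proof}

\begin{Lem}\label{lower}
Let $K'$ be a function field with a non-zero pluricanonical form, and let $t\in K'$. Let $v$ be a divisorial valuation of $K'(u)$ with $v(t)=1$, and put $v_0=v|_{K'}$. If $Q\in K'[u]$ is monic of degree $e\geq1$, then
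$$a(v)\geq a(v_0)+v(Q)/e.$$
If equality holds, $\kappa(v)$ is purely transcendental over $\kappa(v_0)$.
\end{Lem}
\begin{proof}
By (F1), $v_0$ is divisorial. Let $R_0$ be its valuation ring. If $v(u)\geq0$, then $v$ has a centre on the regular scheme $\Spec R_0[u]$, so $a(v)\geq a(v_0)$.

A substitution $u=b+t^ju'$, $Q=t^{je}Q'$, with $b\in K'$ and $j\in\zit$, lowers both $a(v)$ and $v(Q)/e$ by $j$. Hence $v(u-b)\leq a(v)-a(v_0)$ for all $b\in K'$. Choosing $b$ with $j=v(u-b)$ maximal, we reduce to the case where $v(u)=0$ and $\bar u\notin\kappa(v_0)$.

If $\bar u$ is transcendental over $\kappa(v_0)$, then $v$ is the order along $t=0$ in $\Spec R_0[u]$. So $a(v)=a(v_0)$, $v(Q)\leq0$ and $\kappa(v)=\kappa(v_0)(\bar u)$, as required.

Otherwise the centre of $v$ is a closed point of degree $\geq2$ in the special fibre of the regular surface $\Spec R_0[u]$. Choose $j\geq0$ such that $Q_0=t^jQ$ lies in $R_0[u]$ and is non-zero modulo $t$. Its multiplicity at the centre is at most $e/2$. We reach $v$ by $s\geq1$ blow-ups of closed points. Each of their maximal ideals contains $t$, so has value 1. Therefore $a(v)=a(v_0)+s$, and $v(Q_0)$ is the sum of the multiplicities of the strict transforms of $Q_0$ at these $s$ points. These multiplicities do not increase. So $v(Q)/e\leq s/2<s$, and the inequality is strict.
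\end{proof}

\begin{Lem}\label{klt}
Suppose that $Y$ is klt. Let $v$ be a divisorial valuation of $K(t)$ with $v(t)=1$, having a centre on $Y$. Then $a(v)\geq0$, with equality only for $v=\ord_t$.
\end{Lem}
\begin{proof}
If $v|_K$ is trivial, then $v=\ord_t$ and $a(v)=0$. Otherwise $v|_K=c\ord_E$ with $c>0$. Apply (F3) to $t$ and a local equation of $E$. It gives $a(v)\geq c\,(a(\ord_E)+1)>0$.
\end{proof}

\subsection{Neighbourhoods of complete orbits}

The next lemma is a form of the local structure theorem of Brion, Luna and Vust \cite{BLV}, in Knop's version for arbitrary characteristic \cite{Kn2}. We prove what we need. The stabilizer scheme of $y$ is not assumed to be reduced.

\begin{Lem}\label{lst}
Let $Y$ be a normal $G$-variety and $y$ a $B$-fixed point, with stabilizer $P$. There exist a $P^-$-stable affine open neighbourhood $Y^\circ$ of $y$, a $G$-morphism $\psi:GY^\circ\to\pit$ to the projective space of a $G$-module, and a $P^-$-stable affine chart $\ait\subset\pit$ with $\psi^{-1}(\ait)=Y^\circ$, such that:

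(i) the point $y'=\psi(y)$ has stabilizer $P$, and $\lambda(t)^{-1}$ contracts $\ait$ to $y'$ as $t\to0$;

(ii) for some $e\geq1$ there are $Q_1,\dots,Q_r\in k[Y^\circ]$ with $Q_i(\lambda(t)^{-1}z)=t^{ew_i}Q_i(z)$, such that the function $(-1)^eQ_i(u^{-1}z)$ on $U^-\times Y^\circ$ is a monic polynomial of degree $e$ in $u_i$ over $k[Y^\circ][u_1,\dots,u_{i-1}]$.
\end{Lem}
\begin{proof}
By \cite{Sum}, some $G$-stable open neighbourhood $Y'$ of $y$ embeds equivariantly in the projective space of a $G$-module. Put $\partial=\overline{Y'}\setminus Y'$. On the cone over the disjoint union $Gy\cup\partial$ there is a homogeneous $B^-$-eigenfunction of positive degree which vanishes on $\partial$ but not on $Gy$. Some power of an eigenfunction on a closed $G$-stable subset of an affine $G$-variety extends to an eigenfunction on the whole variety (\cite{Kn1}, Theorem 1.1). Let $\sigma$ be such an extension, chosen homogeneous. Then $Y^\circ=\overline{Y'}\cap\{\sigma\neq0\}$ is affine and lies in $Y'$. It contains $y$, since $B^-y$ is dense in $Gy$.

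The weight of $\sigma$ is $-\chi$, where $\chi$ is a positive multiple of the weight of the line $y$. The simple coroots orthogonal to $\chi$ are exactly those of $L$. Hence $\sigma$ is a $P^-$-eigenvector. The $G$-module $N$ generated by $\sigma$ is spanned by $U\sigma$, so $k\sigma$ is the lowest weight space of $\lambda$ in $N$. Let $\psi$ be the morphism to the space $\pit$ of lines in $N^*$ given by this linear system, and put $\ait=\{\sigma\neq0\}$. Then $\lambda(t)^{-1}$ contracts $\ait$ to a line of weight $\chi$, which must be $y'$. A $B$-stable line of weight $\chi$ has stabilizer $P$. This proves (i).

An equivariant morphism between affine varieties with contracting $\Gm$-actions is finite if only the vertex maps to the vertex. So $U^-y'$ is closed in $\ait$, of dimension $r$. Choose $r$ functions on $\ait$, homogeneous for $\lambda$, whose only common zero on $U^-y'$ is $y'$. Let $\Sigma$ be a component of their zero set. By the same criterion the action map $U^-\times\Sigma\to\ait$ is finite, and it is surjective by dimension. Let $e$ be its degree.

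Let $Q_i\in k[\ait]$ be the norm of the $i$-th coordinate of the factor $U^-$. Norms commute with the actions of $\lambda$ and $U^-$. So $Q_i$ has the stated weight, and $Q_i(u^{-1}\,\cdot\,)$ is the norm of $-u_i+b$ for some $b\in k[U^-\times\Sigma][u_1,\dots,u_{i-1}]$. Pulling back by $\psi$ gives (ii).
\end{proof}

\begin{Thm}\label{local}
Let $Y$ be a klt $G$-variety with a $G$-invariant $m$-canonical form $\Omega$ such that $\dv_Y\Omega=0$. Let $\pi:Y\to V$ be a proper, generically unramified $G$-morphism. Let $y\in\pi^{-1}(o)$ be a $B$-fixed point, with stabilizer $P$. Then $y$ has a $G$-stable open neighbourhood which is $G$-isomorphic over $V$ to $G\times^P(S\times\n)$, with $S$ a normal affine $L$-variety.
\end{Thm}
\begin{proof}
We keep the notation of Lemma \ref{lst}. If $P=G$, take $S=Y^\circ$. Assume $P\neq G$.

{\em Step 1: comparing the estimates.} Let $Z$ be any component of $\pi^{-1}(V_{P^-})$ through $y$. Apply Lemma \ref{upper} to $Z$, the functions $f_i\circ\pi$ and the weights $w_i$, replacing $\lambda$ by a multiple. We get a valuation $v$ of $K(t)$, where $K=k(Y)$. Extend it to $K(t,u_1,\dots,u_r)$ by giving a polynomial in the $u_i$ the minimum value of its coefficients. This does not change $a(v)$. Let $R$ be the valuation ring.

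We regard this field as the function field of $U^-\times Y\times\Gm$, with generic point $(u,z,t)$. Then $u\in U^-(R)$ and $z\in Y^\circ(R)$. Put
$$z'=\lambda(t)^{-1}z,\qquad x=uz'.$$
The point $\pi(z)$ lies in $(\n^-\times V_L\times\n)(R)$. The element $\lambda(t)^{-1}$ multiplies the coordinates on $\n^-$ by positive powers of $t$, fixes $V_L$, and divides $f_i$ by $t^{w_i}$. So $\pi(z')\in V(R)$. Since $\pi$ is proper, $z'$ and $x$ lie in $Y(R)$.

The automorphism $(u,z,t)\mapsto(u,x,t)$ preserves our pluricanonical form, because $\Omega$ is invariant. Let $K_x\simeq K$ be the field of rational functions of $x$, and let $v_i$ be the restriction of $v$ to $K_x(t,u_1,\dots,u_i)$. By Lemma \ref{lst},
\begin{equation}\label{Q}
Q_i(u^{-1}x)=Q_i(z')=t^{ew_i}Q_i(z)
\end{equation}
has value at least $ew_i$. Up to sign, it is monic of degree $e$ in $u_i$ over $K_x[u_1,\dots,u_{i-1}]$. Lemmas \ref{upper}, \ref{lower} and \ref{klt} now give
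$$\sum_{i\in I}w_i\ \geq\ a(v)\ \geq\ a(v_0)+\sum_{i=1}^rw_i\ \geq\ \sum_{i=1}^rw_i.$$
So equality holds throughout. Consequently $Z$ has codimension $r$, we have $v_0=\ord_t$, and $\kappa(v)$ is purely transcendental over $\kappa(v_0)=K_x$.

{\em Step 2: a map to $G/P$.} Reducing (\ref{Q}), we see by induction that each $\bar u_i$ is algebraic over $K_x$. Hence $\bar u\in U^-(K_x)$.

Let $W\subset Y$ be the closure of the specialization $\bar z'$. By construction, $\bar z'$ is defined over the residue field of $v|_{K(t)}$, over which the $\bar u_i$ are algebraically independent. So $(\bar u,\bar z')$ is a generic point of $U^-\times W$. Its image $\bar x=\bar u\bar z'$ is a generic point of $Y$, and both $\bar u$ and $\bar z'=\bar u^{-1}\bar x$ are defined over $K_x$. Thus
$$U^-\times W\to Y\quad\text{is birational.}$$

In particular $W$ meets $GY^\circ$. Since $\psi(z)\in\ait(R)$, the point $\psi(z')=\lambda(t)^{-1}\psi(z)$ specializes to $y'$. So $\psi$ maps $W\cap GY^\circ$ to $y'$, and therefore maps $GY^\circ$ onto the closed orbit $Gy'$. Its fibres have pure dimension $\dim Y-r=\dim W$. Hence $W\cap GY^\circ$ is a component of $\psi^{-1}(y')$, and $W$ is $P$-stable.

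Now $G\times^PW\to Y$ is birational. This gives an equivariant rational map $GY^\circ\dashrightarrow G/P$ lifting $\psi$ along the finite map $G/P\to Gy'$. By normality it is a morphism. With $W^\circ=\psi^{-1}(y')$ we obtain
$$GY^\circ=G\times^PW^\circ,\qquad Y^\circ=U^-\times W^\circ.$$
The second equality uses $\ait\cap Gy'=U^-y'$, which follows from Lemma \ref{lst}(i). So $W^\circ$ is a normal affine variety, and it does not depend on $Z$.

{\em Step 3: the action of $\lambda$.} Write $k[W^\circ]=k[Y^\circ]^{U^-}=\bigoplus A_j$, where $h(\lambda(t)\,\cdot\,)=t^jh$ for $h\in A_j$. For $0\neq h\in A_j$ we have $h(z)=t^jh(z')=t^jh(x)$, so
$$v(h(z))=j.$$
As $z\in Y^\circ(R)$ specializes to the generic point of $Z$, it follows that $A_j=0$ for $j<0$, and that $h$ vanishes on $Z$ exactly when $j>0$.

Put $S=\Spec A_0=(W^\circ)^\lambda$, a normal affine $L$-variety. Since $Z$ is $P^-$-stable, we conclude that $Z\cap Y^\circ=U^-\times S$. Hence $Z$ is the only component of $\pi^{-1}(V_{P^-})$ through $y$, and $\dim S=\dim W^\circ-r$.

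Every point of $W^\circ$ has a limit under $\lambda(t)$ as $t\to0$. So $\pi(W^\circ)\subset V_P$. The limit map $W^\circ\to S$ is $L$-equivariant and $U$-invariant. Together with $\pi$, it defines a $P$-morphism
$$\phi:W^\circ\to S\times_{V_L}V_P=S\times\n.$$
Choose $h\in k[W^\circ]^L$ with $h(y)\neq0$, vanishing on the other components of $\pi^{-1}(V_{P^-})$. It lies in $A_0$, so it is $P$-invariant. Replace $W^\circ$ and $S$ by the open sets where $h\neq0$. Then the zero set of the $f_i$ in $W^\circ$ is $S$. By the graded Nakayama lemma $\phi$ is finite, and by dimension it is surjective.

{\em Step 4: $\phi$ is an isomorphism.} The locus where $\pi$ is unramified is open and $G$-stable, so it meets $W^\circ$. Hence $\phi$ is separable. On $U^-\times W^\circ$ write $\Omega=(du_1\wedge\dots\wedge du_r)^m\wedge\Omega'$. The form $\Omega'$ on $W^\circ$ has zero divisor, and has degree $m\sum w_i$ for $\lambda$.

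Let $\eta$ be a nowhere vanishing volume form on a smooth affine open set $S'\subset S$. The quotient
$$\phi^*(\eta\wedge df_1\wedge\dots\wedge df_r)^m/\Omega'$$
is a non-zero regular function of degree 0 on $\phi^{-1}(S'\times\n)$, so it comes from $S'$. Shrinking $S'$, we may assume that it is a unit. Then $\phi$ is \'etale over $S'\times\n$ in codimension 1, hence everywhere by purity of the branch locus. A point of $S'\times\{o\}$ has only one preimage, so $\phi$ has degree 1. Since $S\times\n$ is normal, $\phi$ is an isomorphism.
\end{proof}

\section{Crepant resolutions for cones and orbits}
\subsection{Lifting group actions}

In \cite{Fu1}, following Kaledin and Verbitsky, actions are lifted by extending vector fields. This is not enough when $p>0$, so we use valuations. For minimal models in characteristic 0, the regularity of birational actions goes back to \cite{Han}.

\begin{Prop}\label{lift}
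Let a connected linear algebraic group $H$ act on a klt variety $X$. Then the action lifts to every crepant $Y\to X$.
\end{Prop}
\begin{proof}
Let $\gamma:H\times Y\dashrightarrow Y$ be the rational action. We claim that $\gamma$ is defined at the generic point of $\{1\}\times E$, for each prime divisor $E\subset Y$. This is clear if $E$ is not exceptional. If it is, it has discrepancy 0, so it lies over the singular locus of $X$.

Let $w$ be the image of $\ord_{H\times E}$ under the automorphism $\tau(h,x)=(h,hx)$ of $H\times X$. It has discrepancy 0. Its restriction to $k(X)$ is $H$-invariant and is centred in the singular locus. By (F1) and (F2), this restriction is $c\ord_{E'}$, where $c>0$ and $E'$ is a stable prime divisor on a normal $H$-variety $X'$, birational over $X$. Let $a'>-1$ be the discrepancy of $E'$ over $X$, and $\delta$ that of $w$ over the smooth locus of $H\times X'$. Then $0=ca'+\delta$, that is,
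$$1=c(a'+1)+(\delta+1-c).$$
The first term is positive, and the second is a non-negative integer by (F3). So the second vanishes, and (F3) gives $w=\ord_{H\times E'}$. As $\tau$ preserves $H\times E'$, we get $\ord_E=\ord_{E'}$. Thus $Y$ agrees with the $H$-variety $X'$ at the generic point of $E$, which proves the claim.

Now let $y\in Y$ and $f\in\0_{Y,y}$. Suppose that a polar divisor of $\gamma^*f$ passes through $(1,y)$. Since $\{1\}\times Y$ is locally defined by $\dim H$ equations, this divisor contains $\{1\}\times E$ for some prime divisor $E\ni y$. This contradicts the claim. By normality, $\gamma$ is defined along $\{1\}\times Y$.

The indeterminacy locus of $\gamma$ therefore has a closed image $J\subset H\times X$ disjoint from $\{1\}\times X$. Take $(h,y)\in H\times Y$ lying over $(h,x)$. For general $g\in H$, both $(g,x)$ and $(hg^{-1},gx)$ lie outside $J$, since these open conditions hold for $g=1$ and $g=h$ respectively. The identity $\gamma(h',y')=\gamma(h'g^{-1},\gamma(g,y'))$ shows that $\gamma$ is defined at $(h,y)$.
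\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{induced}]
By Proposition \ref{lift}, $\Gamma$ acts on $Y$. Let $\pi:Y\to V$ be the composite map and put $F=\pi^{-1}(o)$. By Lemma \ref{form} and Zariski's main theorem, $F$ is complete and connected, and it meets every non-empty closed $\Gamma$-stable subset of $Y$.

Call {\em chart} a $G$-stable open subset meeting $F$, together with a $G$-isomorphism over $V$ to some $G\times^P(S\times\n)$, where $P\supset B$ and $S$ is affine. Every orbit closure in $F$ contains a $B$-fixed point. So the charts cover $F$, by Lemma \ref{form} and Theorem \ref{local}. In a chart, $S\to V_L$ is generically finite onto its image, so the connected centre of $L$ acts trivially on $S$. The trace of $F$ on the chart is $G\times^PS_o$, where $S_o$ is the fibre of $S$ over $o$.

{\em All $G$-orbits in $F$ are complete.} Let $F'$ be a component of $F$. By the equivariant Chow lemma \cite{Sum}, it is the image of a closed $G$-stable subvariety of some $\pit(M)$, which we may assume to span $M$. Take a regular dominant cocharacter $\mu$ separating the weights of $M$. The limit of a general point under $\mu(t)$, $t\to\infty$, is its projection to the top weight space, which is $B$-fixed. Choose a chart containing the image in $F'$ of one such limit, and write the trace of $F'$ on it as $G\times^PF^\circ$.

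A general point of the affine $L$-variety $F^\circ$ then has a limit in $F^\circ$. So the pairings of $\mu$ with the weights of $k[F^\circ]$ are all $\geq0$ or all $\leq0$. The orbit of such a weight under the Weyl group of $L$ has sum zero, because the connected centre acts trivially. Hence $\mu$ acts trivially on $F^\circ$. As $\mu$ is regular, so does $L$. Therefore the closed set $G\cdot(F')^B$ is dense in $F'$, which proves the assertion.

{\em Gluing the charts.} In any chart, the $L$-orbits in the affine set $S_o$ are now complete, so they are points. Thus every point of $F$ in the chart has stabilizer conjugate to $P$. Since $F$ is connected, all charts have the same $P$. Each orbit in $F$ has exactly one $B$-fixed point, and closed subsets of $F^B$ have closed $G$-saturations. So $F^B$ is connected too.

For a chart $G\times^P(S'\times\n)$, the variety $S'$ is the $\lambda$-fixed locus of the open set $U^-\times S'\times\n$. So it is open in $Y^\lambda$. Let $S\subset Y^\lambda$ be the union of all the $S'$. Each $S'$ meets $F^B$, and together they cover it. So $S$ is connected and normal, hence irreducible.

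The point $(s,x)\in S'\times\n$ is the unique point of $Y$ with $\lambda$-limit $s$ and with image $(\pi(s),x)\in V_P$. So the charts glue to a birational quasi-finite morphism $G\times^P(S\times\n)\to Y$, which is an open immersion. Its image is the union of all charts. This union is $\Gamma$-stable and contains $F$, so it is $Y$. As $S$ is closed in $Y$, it is proper over $V_L$.

In case (a), each affine $S'$ has a dense $L$-orbit, hence only one closed orbit. So it contains just one point of $F^B$. By connectedness $F^B$ is a point, and any chart is all of $Y$. Thus $S$ is affine, and finite over $V_L$.
\end{proof}

Suppose now that $Y$ is smooth and that $\pi$ is birational onto its image. The open set $U^-\times S\times\n$ shows that $S$ is smooth with torsion canonical class. The locus where $\pi$ is an isomorphism onto its image is $G$-stable, so it meets $S\times\n$. Hence $S\to\pi(S)$ is birational, and it is a crepant resolution.

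We will use the following theorem of Bia\l ynicki-Birula \cite{BB}. Let a torus act on a smooth variety and fix a point $y$. Then the set of points attracted to $y$ by a cocharacter is equivariantly isomorphic to the positive part of the tangent space at $y$.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{induced} to the normalization of $C$, with the usual scaling action. This action preserves $S$. By properness, every point of $S$ has a limit when the scalar tends to 0. So $S$ is the union of the attracting sets $A_y$ of the $\Gm$-fixed points $y\in S$.

Such a point $y$ lies over $0$, so it is fixed by $L$, and $A_y$ is $L$-stable. Moreover, $A_y$ is an affine space whose coordinates have positive weights, while linear forms on $V_L$ have weight 1. So $\pi|_{A_y}$ is linear, and $E_y=\pi(A_y)$ is an $L$-submodule of $V_L$.

Let $\m_y\subset E_y$ be the submodule generated by the weight spaces of non-zero $T$-weight. Then $T$, and hence $L$, acts trivially on $E_y/\m_y$. The non-zero weights of $V_L$ have multiplicity one, so there are only finitely many possible $\m_y$. For one of them, say $\m$, the union of the $E_y$ with $\m_y=\m$ is dense in $\pi(S)$. Therefore $\pi(S)$ is the preimage in $V_L$ of a closed irreducible cone $D\subset(V_L/\m)^L$.

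A linear splitting identifies $\pi(S)$ with $D\times\m$. By Proposition \ref{lift}, the action of $\m$ by translations lifts to the crepant resolution $S$. The projection $S\to\m$ is equivariant, so $S\simeq\widetilde D\times\m$, where $\widetilde D\to D$ is a crepant resolution. In other words, $S\simeq\widetilde D\times_{V_L/\m}V_L$. This is $L$-equivariant for the trivial action on $\widetilde D$, since both sides are birational to $\pi(S)$. It remains to put $\ii=\m\oplus\n$.

Conversely, take any data as in the theorem and put $\m=\ii/\n$. The class $K_{\widetilde D}$ is torsion, by the proof of Lemma \ref{form}. The character $\det\m$ of $L$ is trivial, since the centre acts trivially on $V_L$. So Lemma \ref{converse} applies to $\widetilde D\times_{V_L/\m}V_L$.
\end{proof}

\subsection{Nilpotent orbits and unipotent classes}

\begin{proof}[Proof of Theorem \ref{orbits}]
Let $\pi:Y\to\overline{\0}$ be a crepant resolution. By Theorem \ref{induced}, $Y=G\times^P(S\times\n)$ with $S$ smooth and finite over $V_L$. Let $y\in S$ be the point over $o$ and put $M=T_yS$.

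{\em Claim: zero is not a weight of $M$, and $d\pi:M\to T_oV_L$ is injective.}

A $T$-fixed point of $V$ has a closed $G$-orbit, so $\overline{\0}^{\,T}=\{o\}$. Hence $S^T=\{y\}$, and $M^T=0$ because $S$ is smooth.

Let $\beta$ be a weight of $M$, and $T'$ the subtorus of codimension 1 killed by $\beta$. Choose a cocharacter of $T$ which is positive on $\beta$. The attracting set $A$ of $y$ in the smooth locus $S^{T'}$ of $T'$-fixed points is isomorphic to the sum of the weight spaces of $M$ with weights in $\qit_{>0}\beta$. It maps finitely to the attracting set of $o$ in $V_L^{T'}$. The latter is a point unless $\qit_{>0}\beta$ contains a root $\alpha$ of $L$, in which case it is a line of weight $\alpha$. So $A$ is a line, the map is $s\mapsto s^j$ in suitable coordinates, and $\alpha=j\beta$.

The scheme-theoretic centre of $G$ acts trivially on $V$, hence on $Y$, so $\beta$ lies in the root lattice. Roots are primitive in this lattice. Thus $j=1$, which proves the claim.

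(1) If $M=0$, then $S$ is a point and we are done. Otherwise $T_oV_L$ has a submodule without zero weight which contains a root line, say of weight $\alpha$. This line is killed by $\g_{-\alpha}$. For $T_oV_L=\fl$ this means $d\alpha^\vee=0$, and for $T_oV_L=\fl^*$ it means $d\alpha=0$. Since $\langle\alpha,\alpha^\vee\rangle=2$, we get $p=2$, and $\alpha^\vee$ (resp. $\alpha$) is divisible by 2 in the cocharacter (resp. character) lattice.

If $\alpha$ is divisible by 2, all its Cartan integers are even. So it is a long root in a component of type $C_n$, $n\geq1$. The conjugates of $\alpha/2$ span a lattice dual to the coroot lattice of this component, so the root datum splits off that of $Sp_{2n}$. Dually, if $\alpha^\vee$ is divisible by 2, then $SO_{2n+1}$ is a direct factor. In both cases $(G,V)$ is special.

(2) The variety $G\times^P\n$ is affine only when it is a point. So it suffices to find, for $p=2$, a smooth nilpotent orbit closure of positive dimension.

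In $\mathfrak{sp}_{2n}^*=S^2(k^{2n})$, take the subspace of squares. In $\mathfrak{so}_{2n+1}$, take the submodule spanned by the short root spaces. Both have dimension $2n$, and the group is transitive on their non-zero vectors.

For $V=SO_{2n+1}=SO(q)$, let $b$ be the polar form of $q$. Consider the map
$$\pit^{2n}\setminus\{q=0\}\to SO(q),\qquad [x]\mapsto 1+x\otimes b(x,\cdot)/q(x).$$
With $q=x_0^2+\sum x_ix_{n+i}$, the matrix entries give all functions $x_ix_j/q$ with $j\neq0$. These generate the coordinate ring, so the map is a closed immersion. Its image consists of $1$ and the class of orthogonal transvections.

(3) The Pfaffian of the symplectic form trivializes $K_Y$, so $\pi$ is crepant. For $\xi\in\g$, the Hamiltonian vector field of $\pi^*\xi$ is, up to sign, the vector field of the action, since this holds over $\0$. For $\xi\in\p$ it vanishes at $y$, so $d(\pi^*\xi)_y=0$. Hence $d\pi:M\to\fl^*$ is zero, and $M=0$ by the claim. Thus $Y=G\times^P\p^\perp=T^*(G/P)$ and $\pi$ is the moment map. The two symplectic structures induce the same bracket on $\0$, so they agree.
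\end{proof}

\subsection{Applications}

For the next statement let $p=0$. The closure of a Jordan class of $\g$ is a cone $\overline{G\cdot(\mathfrak z+x)}$, where $\mathfrak z$ is the centre of a Levi subalgebra and $x$ is a nilpotent element of that subalgebra. Closures of sheets are of this form \cite{BK}.

\begin{Cor}\label{sheet}
In characteristic 0, every crepant resolution of the closure $C$ of a Jordan class has the form $G\times^P\mathfrak j\to C$, where $\mathfrak j$ is an ideal of $\p$ containing $\fu$.
\end{Cor}
\begin{proof}
In Theorem \ref{main}, let $\mathfrak j\subset\p$ be the preimage of $D$, and put $\mathfrak t=Lie(T)$. The cone $D$ lies in the image of the centre of $\fl$. So $\mathfrak j\cap\mathfrak t$ is irreducible and maps onto $D$. It has the same image in $\g/\!/G$ as $C$, hence as $\mathfrak z$, which we may take inside $\mathfrak t$. So it is a translate of $\mathfrak z$ by the Weyl group. Thus $D$ is a linear space, and $\widetilde D=D$.
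\end{proof}

We return to arbitrary $p$.

\begin{Cor}\label{criterion}
Suppose that $(G,V)$ is not special. A nilpotent orbit closure $\overline{\0}$ has a crepant resolution if and only if there exist $P$ and $x\in\0\cap\n$ such that $Px$ is dense in $\n$ and the stabilizer scheme $G_x$ is contained in $P$.
\end{Cor}
\begin{proof}
These conditions say that $G\times^P\n$ has a dense orbit $G/P_x$ which maps isomorphically onto $\0=G/G_x$. Apply Theorem \ref{orbits} and Lemma \ref{converse}.
\end{proof}

Over $\cit$, every nilpotent orbit closure in type $A$ has a crepant resolution \cite{Fu1}. In general the answer depends on $p$.

\begin{Prop}
Let $G=PGL_n$ with $n\geq3$. Let $\0\subset\mathfrak{pgl}_n$ be the orbit of a nilpotent matrix $x$ with Jordan blocks of sizes $d_1,\dots,d_N$. Then $\overline{\0}$ has a crepant resolution if and only if some $d_i$ is not divisible by $p$.
\end{Prop}
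\begin{proof}
Let $H\subset GL_n$ be the stabilizer scheme of the class of $x$ in $\mathfrak{pgl}_n$. Its $k$-points form the centralizer of $x$, and its Lie algebra is $\{\xi:[\xi,x]\in k\cdot1\}$. By the trace form, $1\in[\mathfrak{gl}_n,x]$ if and only if every matrix commuting with $x$ has trace zero. This holds exactly when $p$ divides all $d_i$.

If $p$ does not divide all $d_i$, then $H$ is smooth. So it lies in the stabilizer $P$ of the flag $(\ker x^j)_j$. Its dimension is that of a Levi subgroup of $P$, so $Px$ is dense in $\fu$.

If $p$ divides all $d_i$, choose $\xi$ with $[\xi,x]=1$. For any $P$ with $x\in\fu$ we have $[\p,x]\subset\fu$. So $\xi\notin\p$ and $H\not\subset P$. Corollary \ref{criterion} concludes the proof in both cases.
\end{proof}

\begin{Rque}\label{sharp}\rm
Theorem \ref{induced} is false without the klt hypothesis. Let $k=\cit$ and $G=SL_2\times\Gm^2$, and consider
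$$X=\{(x,z_1,z_2):\det(x)^2=z_1^4+z_2^4\}\subset\g=\cit^5.$$
This is the cone over a normal quartic threefold, so the blow-up of the vertex is normal and crepant. The fibre over $0$ is the quartic, which contains non-complete $G$-orbits. This is incompatible with the conclusion of the theorem.

In case (a) over $\cit$, the klt condition is automatic (see \cite{Pan}, \cite{Mat}). We do not decide here whether it is automatic in case (a) for $p>0$. This question does not affect Theorems \ref{main} and \ref{orbits}, where $Y$ is smooth.
\end{Rque}

\end{document}
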